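\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\fB}{\mathfrak B}
\newcommand{\Hg}[1]{\mathcal H^{#1}_\gamma}
\newcommand{\Hs}[1]{\mathcal H^{#1}_\sigma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\vs}{v\,\sharp\,}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{Dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of global well-posedness for the bosonic
Hartree-Fock-Bogoliubov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

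\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bach, Breteaux, Chen, Fr\"ohlich
and Sigal that the Hartree-Fock-Bogoliubov (HFB) equations for bosons are
globally well-posed in the energy space. A polynomial change of variables
removes the terms that require regularity of the pair potential. In the new
variables, the energy can be differentiated directly along mild solutions.
We use neither Fock space, nor a diagonalization of the generalized density
matrix, nor approximating solutions. The argument also covers the Coulomb
interaction, and it identifies the potentials for which the statement on
classical solutions holds.
\end{abstract}

\section{Introduction}

In this paper, we reprove the well-posedness theorem
\cite[Theorem~5.1]{BBCFS} for the HFB equations, which couple a
Bose-Einstein condensate to its fluctuations.

\subsection{The HFB Equations}

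The unknowns are a function $\phi\in L^2(\R^d)$ and two operators on
$L^2(\R^d)$, $\gamma=\gamma^*$ and $\sigma=\sigma^T$. We identify operators
with their integral kernels, and write $\bar\kappa$ and $\kappa^T$ for the
complex conjugate and the transpose of a kernel $\kappa$. Given real
potentials $V$ and $v$, set $h:=-\Delta+V$ and
\[
(\vs\kappa)(x,y):=v(x-y)\kappa(x,y),\qquad
b[\kappa]:=v*n_\kappa+\vs\kappa,\qquad n_\kappa(x):=\kappa(x,x).
\]
Throughout the paper we abbreviate
\begin{equation}\label{abbr}
\pi:=|\phi\ran\lan\phi|,\quad \eta:=\gamma+\pi,\quad
\alpha:=\sigma+\phi\otimes\phi,\quad b:=b[\eta],\quad k:=\vs\alpha .
\end{equation}
With $[A_1,A_2]_+:=A_1A_2^T+A_2A_1^T$, the HFB equations read
\begin{equation}\label{HFB}
\begin{aligned}
i\partial_t\phi&=(h+b[\gamma])\phi+k\bar\phi,\\
i\partial_t\gamma&=[h+b,\gamma]+k\sigma^*-\sigma k^*,\\
i\partial_t\sigma&=[h+b,\sigma]_++[k,\gamma]_++k .
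\end{aligned}
\end{equation}
The particle number, the generalized one-particle density matrix and the
energy are
\begin{gather}
\cN:=\tr\gamma+\|\phi\|_{L^2}^2,\qquad
\Gamma:=\begin{pmatrix}\gamma&\sigma\\ \bar\sigma&1+\bar\gamma\end{pmatrix},
\notag\\
\cE:=\tr h\eta+\tr b[\pi]\gamma+\tfrac12\tr b[\gamma]\gamma
+\tfrac12\int v(x-y)|\alpha(x,y)|^2\,dx\,dy. \label{energy}
\end{gather}
Our standing assumptions are:
\begin{itemize}
\item[(A)] $V$ is $\Delta$-bounded with relative bound zero.
\item[(B)] $v$ is even, and $\|v\psi\|_{L^2}\le C\|\psi\|_{H^1}$ for all
$\psi\in H^1(\R^d)$.
\end{itemize}
The hypotheses of \cite{BBCFS} are $d\le3$, (A), and that $v$ is even with
$v,\nabla v\in L^p$ for some $p>d$. Such a $v$ is bounded and hence
satisfies (B). By Hardy's inequality, so does $v=\pm|x|^{-1}$ on $\R^3$.

\subsection{Summary of Results and Earlier Work}

Theorem~\ref{main} below contains the five assertions of
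\cite[Theorem~5.1]{BBCFS}:
\begin{itemize}
\item local existence and uniqueness in the energy space $X^1$;
\item existence of classical solutions for data in the smoother space $X^3$;
\item conservation of the particle number and of the energy;
\item preservation of the property $\Gamma\ge0$;
\item global existence if $\Gamma\ge0$ initially.
\end{itemize}
Two points in the statement of \cite{BBCFS} have to be corrected. First, the
conserved particle number is $\cN$, as in the introduction of that paper,
and not $\tr\gamma$. Second, the assertion on classical solutions is false
for rough $V$, for instance for the indicator function of a ball. We prove
it under the following condition, which we show to be necessary when
$d\le3$:
\begin{itemize}
\item[(C)] Multiplication by $V$ and by $v$ is bounded from $H^{j+1}(\R^d)$
to $H^j(\R^d)$, for $j=0,1$.
\end{itemize}
The other four assertions do not need (C).

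The proof in \cite{BBCFS} shows that the kernel $k$ lies in $H^1$, which
costs a derivative of $v$. The conservation laws are obtained for classical
solutions, either from the many-body Hamiltonian or from a symplectic
diagonalization of $\Gamma$, and are then extended by approximation. The
a priori bound is derived on Fock space.

We replace these steps by passing to the variables
\[
\phi,\qquad \tau:=\eta-\alpha\alpha^*,\qquad \alpha .
\]
The term $k$ becomes part of the linear equation for $\alpha$, and the term
$k\alpha^*-\alpha k^*$ drops out of the equation for $\tau$. What remains is
estimated by the Cauchy-Schwarz inequality. Moreover, the kinetic and
pairing energies add up to a quantity which the linear flow conserves, so
that $\cE$ can be differentiated along any mild solution. Classical
solutions thus play no role in the proof of global existence.

The semigroup method is due to Segal \cite{Segal}, and was applied to the
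Hartree-Fock equation with singular potentials in \cite{BDF}. Singular pair
potentials were claimed in the first version of \cite{BBCFS}; that proof was
withdrawn, and a new one announced, in \cite{BBCFS2}. Apart from these
papers, the closest work is that of Benedikter, Sok and Solovej on the
fermionic equations \cite[Section~5]{BSS}. As we recall their argument, it
admits Coulomb potentials, treats the pairing term by an integration by
parts in time, and proves energy conservation by regularization. Our
substitution is an algebraic form of such an integration by parts, that is,
a normal form in the sense of Shatah \cite{Shatah}, and we claim no priority
for the underlying cancellation. The idea of proving conservation laws from
the Duhamel formula, without approximation, is Ozawa's \cite{Ozawa}; see
also \cite{MMO}. The representation of $\Gamma_t$ by a symplectic propagator
and the bound \eqref{schur} are ideas of \cite{BBCFS}; we include their
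proofs. For the different problem of estimates uniform in the particle
number, see \cite{CGMZ}.

\subsection{Organization of the paper}

Section~\ref{sec:new} contains the change of variables and the conservation
laws. The evolution of $\Gamma$ is described in Section~\ref{sec:Gamma}, and
the main theorem is stated and proved in Section~\ref{sec:main}.
Appendix~\ref{app:bk} proves the bounds on $b$ and $k$.
Appendix~\ref{app:C}, which is not used in the proof, shows that (C) is
necessary.

\section{The HFB Equations in New Variables}\label{sec:new}

\paragraph{Definition of spaces.}
Let $M:=\sqrt{1-\Delta}$, and let $\cL^1$ and $\cL^2$ be the trace class and
the Hilbert-Schmidt class, with norms $\|\cdot\|_1$ and $\|\cdot\|_2$. The
spaces $H^j$, $\Hg j$ and $\Hs j$ are defined by the norms
\[
\|M^j\phi\|_{L^2},\qquad \|M^j\gamma M^j\|_1,\qquad
\|M^j\sigma\|_2+\|\sigma M^j\|_2 .
\]
Thus $\Hg j\subset\Hs j=H^j(\R^{2d})$. We work in the real Banach spaces
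\[
X^j:=\{\rho=(\phi,\gamma,\sigma)\in H^j\times\Hg j\times\Hs j:\
\gamma=\gamma^*,\ \sigma=\sigma^T\}.
\]
Let $\fB$ be the algebra of operators that are bounded on both $L^2$ and
$H^1$. Directly from the definitions, the following products are bounded:
\begin{equation}\label{products}
\fB\cdot\Hg1\subset\Hg1,\qquad \fB\cdot\Hs1\subset\Hs1,\qquad
\Hs j\cdot\Hs j\subset\Hg j,\qquad H^j\otimes H^j\subset\Hg j .
\end{equation}
If $\kappa\in\Hg j$ is self-adjoint, the spectral theorem for
$M^j\kappa M^j$ gives
\begin{equation}\label{decomp}
\kappa=\sum_m\lambda_m|\psi_m\ran\lan\psi_m|,\qquad \lambda_m\in\R,\quad
\|\psi_m\|_{H^j}=1,\quad \sum_m|\lambda_m|=\|\kappa\|_{\Hg j}.
\end{equation}
The bracket $\lan\cdot,\cdot\ran$ is antilinear on the left. It denotes the
$L^2$ product of functions or kernels, and also the pairing of $H^1$ with
$H^{-1}$. For $\kappa\in\Hg1$, we set
$\tr h\kappa:=\tr[(M^{-1}hM^{-1})(M\kappa M)]$. The symbol $\ls$ hides
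constants depending only on $d$, $V$ and $v$.

The next lemma is proved in Appendix~\ref{app:bk}.

\begin{lemma}\label{lem:bk}
For $\kappa\in\Hs1$ and $\gamma=\gamma^*\in\Hg1$,
\[
\|\vs\kappa\|_2\ls\|M\kappa\|_2,\qquad
\|\vs\kappa\|_{\fB}\ls\|\kappa\|_{\Hs1},\qquad
\|b[\gamma]\|_{\fB}\ls\|\gamma\|_{\Hg1}.
\]
\end{lemma}

\paragraph{Mild solutions.}
By (A), (B) and the Kato-Rellich theorem, the operators $h$ and
$h_2:=h_x+h_y+v(x-y)$ are self-adjoint on $H^2$ and bounded below, with form
domain $H^1$. Hence, using \eqref{decomp} for the middle entry,
\[
e^{-itA}\rho:=\big(e^{-ith}\phi,\ e^{-ith}\gamma e^{ith},\
e^{-ith_2}\sigma\big)
\]
defines a strongly continuous group on $X^0$ and on $X^1$. We write $\dom A$
for the domain of its generator in $X^1$. The system \eqref{HFB} has the
form $i\partial_t\rho=A\rho+f(\rho)$, and $-if:X^1\to X^0$ is continuous by
Lemma~\ref{lem:bk}. A \emph{mild solution} is a function
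$\rho\in C^0([0,T);X^1)$ such that
\begin{equation}\label{mild}
\rho_t=e^{-itA}\rho_0-i\int_0^te^{-i(t-s)A}f(\rho_s)\,ds
\end{equation}
holds in $X^0$. When $-if$ is continuous into $X^1$, as it is taken to be in
\cite{BBCFS}, this is the notion used there.

For computations we use the derivatives
\begin{gather*}
D\phi:=e^{-ith}\,i\partial_t(e^{ith}\phi),\qquad
D\gamma:=e^{-ith}\,i\partial_t(e^{ith}\gamma e^{-ith})\,e^{ith},\\
D\sigma:=e^{-ith}\,i\partial_t(e^{ith}\sigma e^{ith})\,e^{-ith},
\end{gather*}
taken in $L^2$, $\cL^1$ and $\cL^2$, respectively. We differentiate
$\pi,\eta,\tau$ like $\gamma$, and $\alpha$ like $\sigma$. For
$\rho\in C^0([0,T);X^1)$, Eq.~\eqref{mild} is equivalent to
\begin{equation}\label{Dform}
D\rho=(0,0,\vs\sigma)+f(\rho).
\end{equation}
This is immediate for the first two components. For the third, both
equations say that $i\partial_t\sigma=h_2\sigma+f_3(\rho)$ in
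$H^{-1}(\R^{2d})$. The equivalence uses only the continuity of
$-if:X^1\to X^0$. The ordinary product rule gives
\begin{equation}\label{leibniz}
\begin{gathered}
D\pi=|D\phi\ran\lan\phi|-|\phi\ran\lan D\phi|,\qquad
D(\phi\otimes\phi)=D\phi\otimes\phi+\phi\otimes D\phi,\\
D(\alpha\alpha^*)=(D\alpha)\alpha^*-\alpha(D\alpha)^* .
\end{gathered}
\end{equation}

\paragraph{The change of variables.}
Let $\Theta(\rho):=(\phi,\tau,\alpha)$, where $\tau=\eta-\alpha\alpha^*$.
The inverse map is given by $\gamma=\tau+\alpha\alpha^*-\pi$ and
$\sigma=\alpha-\phi\otimes\phi$. By \eqref{products}, $\Theta$ and
$\Theta^{-1}$ are polynomials on each $X^j$, by which we mean finite sums of
bounded real-multilinear terms. Put $g:=b[\pi]\phi$ and
\begin{equation}\label{qRQ}
\begin{aligned}
q&:=b\phi+k\bar\phi-g, &\qquad R&:=b\eta-|g\ran\lan\phi|,\\
Q&:=b\alpha+k\bar\eta-g\otimes\phi, & F&:=Q+Q^T .
\end{aligned}
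\end{equation}
We write $Y-\mathrm{h.c.}$ for $Y-Y^*$.

\begin{proposition}\label{prop:new}
Let $\tilde f(\phi,\tau,\alpha):=\big(q,\ (R-F\alpha^*)-\mathrm{h.c.},\
F\big)$. Then $-i\tilde f$ is a polynomial from $X^1$ to $X^1$. A function
$\rho\in C^0([0,T);X^1)$ is a mild solution of \eqref{HFB} if and only if
$\theta:=\Theta(\rho)$ satisfies
\begin{equation}\label{mildnew}
\theta_t=e^{-itA}\theta_0-i\int_0^te^{-i(t-s)A}\tilde f(\theta_s)\,ds .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bk}, the operators $b$, $b[\pi]$ and $k$ are polynomials
in $\theta$ with values in $\fB$. By \eqref{products}, $g,q\in H^1$,
$Q,F\in\Hs1$ and $R,F\alpha^*\in\Hg1$ are therefore polynomials in $\theta$
too.

The first HFB equation is $D\phi=q$. We add the resulting equations for
$\pi$ and $\phi\otimes\phi$ to those for $\gamma$ and $\sigma$. Since
$|k\bar\phi\ran\lan\phi|=k(\phi\otimes\phi)^*$ and
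$(k\bar\phi)\otimes\phi=k\bar\pi$, this gives the equivalent system
\begin{equation}\label{full}
D\phi=q,\qquad D\eta=(R+k\alpha^*)-\mathrm{h.c.},\qquad D\alpha=k+F .
\end{equation}
By \eqref{leibniz}, the last equation implies
$D(\alpha\alpha^*)=(k\alpha^*+F\alpha^*)-\mathrm{h.c.}$ The middle equation
can thus be replaced by $D\tau=(R-F\alpha^*)-\mathrm{h.c.}$ The system is
now \eqref{Dform} with $\theta$ and $\tilde f$ in place of $\rho$ and $f$.
\end{proof}

\begin{proposition}\label{prop:cons}
$\cN$ and $\cE$ are constant along every mild solution.
\end{proposition}

\begin{proof}
By \eqref{full},
\[
\partial_t\cN=\partial_t\tr\eta
=2\im\big(\tr b\eta-\lan\phi,b[\pi]\phi\ran
+\lan\alpha,\vs\alpha\ran\big)=0 .
\]
To treat the energy, let $W(\kappa):=\frac12\tr b[\kappa]\kappa$. The form
$\tr b[\kappa]\kappa'$ is symmetric because $v$ is even. For every symmetric
$\alpha'\in\Hs1$, the operators $h_x$ and $h_y$ contribute equally to
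$\lan\alpha,h_2\alpha'\ran$, so that
\begin{equation}\label{h2}
\lan\alpha,h_2\alpha'\ran=2\tr h\alpha'\alpha^*+\lan k,\alpha'\ran .
\end{equation}
With $\alpha'=\alpha$, this turns \eqref{energy} into
\begin{equation}\label{Enew}
\cE=\tr h\tau+\tfrac12\lan\alpha,h_2\alpha\ran+W(\eta)-W(\pi).
\end{equation}
We claim that these four terms have the derivatives
\begin{equation}\label{four}
\begin{aligned}
\partial_t\tr h\tau&=2\im\big(\tr hR-\tr hF\alpha^*\big),\\
\partial_t\tfrac12\lan\alpha,h_2\alpha\ran
 &=2\im\big(\tr hF\alpha^*+\lan k,Q\ran\big),\\
\partial_tW(\eta)&=2\im\big(\tr b(R+k\alpha^*)-\tr hb\eta\big),\\
\partial_tW(\pi)&=2\im\big(\lan g,q\ran-\tr h|g\ran\lan\phi|\big).
\end{aligned}
\end{equation}
Granting this, all terms containing $h$ cancel in $\partial_t\cE$, by the
definition of $R$. Inserting \eqref{qRQ} into the others, we obtain
\[
\partial_t\cE=2\im\Big(\tr b^2\eta+\tr k^*k\bar\eta+\|g\|_{L^2}^2
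+2\re\lan k,b\alpha\ran-2\re\lan g,b\phi+k\bar\phi\ran\Big)=0,
\]
since each summand is real.

It remains to prove \eqref{four}. The first two terms of \eqref{Enew} are a
bounded linear form and a bounded quadratic form on $X^1$, both invariant
under $e^{-itA}$. We may therefore evaluate them at $e^{itA}\theta_t$. By
\eqref{mildnew}, this function is $C^1$ in $X^1$, with derivative
$-ie^{itA}\tilde f(\theta_t)$. The chain rule gives the first line of
\eqref{four}. It also gives
$\partial_t\frac12\lan\alpha,h_2\alpha\ran=\im\lan\alpha,h_2F\ran$, which is
the second line, by \eqref{h2} and $k=k^T$.

The last two lines are cases of the following rule. If
$\kappa_t=\kappa_t^*$ is continuous in $\Hg1$ and $D\kappa=Y-Y^*$ with
$Y\in\cL^1$, then
\begin{equation}\label{Wrule}
\partial_tW(\kappa)=2\im\big(\tr b[\kappa]Y-\tr h\,b[\kappa]\kappa\big).
\end{equation}
To see this, put
$\beta_\varepsilon:=\frac12b[\kappa_t+\kappa_{t+\varepsilon}]$ and
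$E:=e^{-i\varepsilon h}$. Then $\beta_\varepsilon\to b[\kappa_t]$ in $\fB$
as $\varepsilon\to0$, and
\begin{gather*}
W(\kappa_{t+\varepsilon})-W(\kappa_t)
=\tr\beta_\varepsilon(\kappa_{t+\varepsilon}-\kappa_t),\\
\kappa_{t+\varepsilon}=E\kappa_tE^*-i\varepsilon(Y-Y^*)+o(\varepsilon)
\quad\text{in }\cL^1 .
\end{gather*}
The term $Y-Y^*$ yields the first term of \eqref{Wrule}. Next, expand
$\kappa_t$ as in \eqref{decomp}, with $j=1$:
\[
\varepsilon^{-1}\tr\beta_\varepsilon(E\kappa_tE^*-\kappa_t)
=\sum_m\lambda_m\re\big\lan\varepsilon^{-1}(E-1)\psi_m,\
\beta_\varepsilon(E+1)\psi_m\big\ran .
\]
The left entry tends to $-ih\psi_m$ in $H^{-1}$, and the right entry tends
to $2b[\kappa_t]\psi_m$ in $H^1$. Both are bounded in these norms, uniformly
in $m$ and small $\varepsilon$. By dominated convergence, the sum tends to
$-2\im\tr h\,b[\kappa_t]\kappa_t$.
\end{proof}

\begin{remark}
By \eqref{HFB},
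$\partial_t\tr\gamma=2\im\lan\sigma,\vs(\phi\otimes\phi)\ran$. Thus
$\tr\gamma$ alone is not conserved in general.
\end{remark}

\section{Evolution of the Generalized Density Matrix}\label{sec:Gamma}

Along a mild solution, we consider the following operators on
$L^2\oplus L^2$:
\[
S:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
B_t:=\begin{pmatrix}b&k\\-\bar k&-\bar b\end{pmatrix},\qquad
\tilde B_t:=e^{itSh}B_te^{-itSh}.
\]
The family $\tilde B_t$ is strongly continuous and locally bounded. The
equation $i\partial_t\xi=\tilde B_t\xi$ is therefore uniquely solvable,
forward and backward in time, by the Dyson series. Its propagator
$\tilde U_t$, with $\tilde U_0=1$, is invertible and norm continuous. The
operator $U_t:=e^{-itSh}\tilde U_t$ is the propagator of
\begin{equation}\label{linear}
i\partial_t\xi=Sh\xi+B_t\xi .
\end{equation}

\begin{proposition}\label{prop:Gamma}
Along every mild solution, $U_t^*SU_t=S$ and $\Gamma_t=U_t\Gamma_0U_t^*$.
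\end{proposition}

\begin{proof}
Let $\tilde\Gamma_t:=e^{itSh}\Gamma_te^{-itSh}$. Entry by entry, the
equations for $D\gamma$ and $D\sigma$ and their complex conjugates state
that
$i\partial_t\tilde\Gamma=\tilde B\tilde\Gamma-\tilde\Gamma\tilde B^*$ in
operator norm. Moreover, $S\tilde B=\tilde B^*S$. Hence, for any two
solutions $\xi,\xi'$ of $i\partial_t\xi=\tilde B\xi$, the functions
$\lan\xi,S\xi'\ran$ and $\lan S\xi,\tilde\Gamma S\xi'\ran$ have derivative
zero. This means that $U_t^*SU_t=S$ and $U_t^*S\Gamma_tSU_t=S\Gamma_0S$. The
first identity gives $U_t^{-1}=SU_t^*S$, and the second then reads
$U_t^{-1}\Gamma_t(U_t^{-1})^*=\Gamma_0$.
\end{proof}

\section{Existence, Uniqueness and Regularity of Solutions}\label{sec:main}

\begin{theorem}\label{main}
Assume (A) and (B), and let $\rho_0\in X^1$.
\begin{enumerate}
\item[(i)] The system \eqref{HFB} has a unique maximal mild solution
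$\rho\in C^0([0,T);X^1)$ with initial value $\rho_0$, where $0<T\le\infty$.
\item[(ii)] If (C) holds and $\rho_0\in X^3$, then
$\rho\in C^0([0,T);X^3)\cap C^1([0,T);X^1)$, and $\rho$ is a classical
solution.
\item[(iii)] The particle number $\cN$ and the energy $\cE$ are conserved.
\item[(iv)] If $\Gamma_0\ge0$, then $\Gamma_t\ge0$ for all $t\in[0,T)$.
\item[(v)] If $\Gamma_0\ge0$, then $T=\infty$, and $\rho$ is bounded in
$X^1$.
\end{enumerate}
\end{theorem}

Like \cite{BBCFS}, we rely on the basic theorem on semilinear equations.

\begin{lemma}[{\cite{Segal}; \cite[Section~6.1]{Pazy}}]\label{segal}
Let $L$ generate a strongly continuous semigroup on a Banach space $X$. Let
$\Phi\in C^1([0,T_0)\times X;X)$ be Lipschitz on bounded subsets of $X$,
locally uniformly in time. For each $y_0\in X$, the equation
\[
y_t=e^{tL}y_0+\int_0^te^{(t-s)L}\Phi(s,y_s)\,ds
\]
has a unique maximal solution $y\in C^0([0,T);X)$, which is unbounded if
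$T<T_0$. If $y_0\in\dom L$, then
$y\in C^1([0,T);X)\cap C^0([0,T);\dom L)$, where $\dom L$ carries the graph
norm.
\end{lemma}

We prove (ii) last, since the other parts do not depend on it.

\begin{proof}[Proof of Theorem~\ref{main}(i) {[Mild Solutions]}]
A polynomial is $C^1$, and it is Lipschitz on bounded sets. So
Lemma~\ref{segal} applies to \eqref{mildnew}, and (i) follows from
Proposition~\ref{prop:new}. Since $\Theta$ maps bounded sets to bounded
sets, $\rho$ is unbounded in $X^1$ if $T<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii), (iv)
{[Conservation Laws and Positivity]}]
These follow from Propositions~\ref{prop:cons} and~\ref{prop:Gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(v) {[Global Existence]}]
Adding to $\Gamma\ge0$ the nonnegative rank-one operator built from the
vector $(\phi,\bar\phi)$, we get
$\big(\begin{smallmatrix}\eta&\alpha\\ \alpha^*&1+\bar\eta
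\end{smallmatrix}\big)\ge0$. In particular, $0\le\eta\le\cN$. Testing on the
vectors $(\psi,-(1+\cN)^{-1}\alpha^*\psi)$ gives
\begin{equation}\label{schur}
\alpha\alpha^*\le(1+\cN)\,\eta .
\end{equation}
Let $K:=\tr M\eta M=\|\phi\|_{H^1}^2+\|\gamma\|_{\Hg1}$. By \eqref{schur},
\[
\|\alpha\|_2^2\le(1+\cN)\cN,\qquad
\|\alpha M\|_2^2=\|M\alpha\|_2^2\le(1+\cN)K .
\]
It thus suffices to bound $K$. By Lemma~\ref{lem:bk},
$|\lan\alpha,k\ran|\ls(1+\cN)\sqrt{\cN K}$. Let $\kappa$ be $\eta$ or $\pi$,
with eigenvalues $\mu_m\ge0$ and orthonormal eigenfunctions $e_m$. By (B),
Lemma~\ref{lem:bk} and the Cauchy-Schwarz inequality,
\[
\|b[\kappa]\|_{L^2\to L^2}\ls\sum_m\mu_m\|Me_m\|_{L^2}+\|M\kappa\|_2
\le2\sqrt{\cN K},
\]
so that $|W(\kappa)|\ls\cN\sqrt{\cN K}$. Finally, (A) implies
$\tr h\eta\ge\frac12K-C\cN$. Altogether,
\[
\cE=\tr h\eta+W(\eta)-W(\pi)+\tfrac12\lan\alpha,k\ran
\ge\tfrac12K-C\cN-C(1+\cN)\sqrt{\cN K}.
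\]
As $\cE$ and $\cN$ are conserved, $K$ is bounded on $[0,T)$. Hence
$T=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii) {[Classical Solutions]}]
Under (C), the domain of $h$ in $H^1$ is $H^3$, with an equivalent norm.
Indeed, if $\psi,h\psi\in H^1$, then $\psi\in H^2$, so $V\psi\in H^1$ and
$\Delta\psi\in H^1$; the converse is clear. The same holds for $h_2$,
because $V(x)$, $V(y)$ and $v(x-y)$ map $H^2(\R^{2d})$ to $H^1(\R^{2d})$, as
one sees by applying (C) with one variable fixed. Together with
\eqref{decomp} for $j=3$, this shows that $X^3\subset\dom A$.

Now $\Theta(\rho_0)\in X^3$, so Lemma~\ref{segal} gives
$\theta\in C^1([0,T);X^1)\cap C^0([0,T);\dom A)$. Hence
$\rho\in C^1([0,T);X^1)$, and $\phi$, $\alpha$ and $\sigma$ are continuous
in $H^3$. It remains to show that $\gamma$ is continuous in $\Hg3$.

By Lemma~\ref{lem:bk}, $B_t$ is a $C^1$ family of bounded operators on
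$H^1\oplus H^1$. We apply Lemma~\ref{segal} to \eqref{linear} in this space;
the solutions exist on $[0,T)$ by Gr\"onwall's inequality. It follows that
$U_t\xi$ is continuous in $H^3\oplus H^3$ for each $\xi\in H^3\oplus H^3$.
By the closed graph theorem, $M^3U_tM^{-3}$ is thus a strongly continuous
family of bounded operators. Write
\[
U_t=\begin{pmatrix}u&w\\ *&z\end{pmatrix},\qquad
P:=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Proposition~\ref{prop:Gamma} gives $z^*z=1+w^*w$ and
$\sigma_t=(U_t(\Gamma_0-P)U_t^*)_{12}+wz^*$, as well as a formula for
$\gamma_t$. Solving for $w$, we have
\begin{align}
w&=\big[\sigma_t-(U_t(\Gamma_0-P)U_t^*)_{12}\big]\,z(z^*z)^{-1},\label{w}\\
\gamma_t&=u\gamma_0u^*+u\sigma_0w^*+w\sigma_0^*u^*+w(1+\bar\gamma_0)w^*.
\label{gam}
\end{align}
Recall that a continuous family in $\cL^1$ or $\cL^2$ remains continuous
when it is multiplied on the left by a strongly continuous family, or on the
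right by the adjoint of one. The family $(z^*z)^{-1}z^*$ is strongly
continuous, because $e^{-ith}z$ is norm continuous and $z^*z\ge1$. Since
$M^3(\Gamma_0-P)$ is Hilbert-Schmidt, \eqref{w} shows that $M^3w$ is
continuous in $\cL^2$. Since $M^3\gamma_0M^3\in\cL^1$ and
$M^3\sigma_0\in\cL^2$, \eqref{gam} then shows that $M^3\gamma_tM^3$ is
continuous in $\cL^1$. With this regularity, \eqref{Dform} is the system
\eqref{HFB} in the classical sense.
\end{proof}

\begin{remark}\label{rem:dom}
Without (C), Eq.~\eqref{mildnew} shows that $\rho$ is differentiable in
$X^1$ at $t=0$ exactly when $\Theta(\rho_0)\in\dom A$. In that case
$\rho\in C^1([0,T);X^1)$, by Lemma~\ref{segal}. If $-if$ is continuous into
$X^1$, then \eqref{mild} shows that differentiability at $t=0$ is also
equivalent to $\rho_0\in\dom A$. So data in $\dom A$ give classical
solutions for every $V$ satisfying (A). This is the conclusion that the
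argument of \cite{BBCFS} yields.
\end{remark}

\appendix

\section{Bounds on $b$ and $k$}\label{app:bk}

\begin{proof}[Proof of Lemma~\ref{lem:bk}]
Since $M$ commutes with translations, (B) gives
\begin{equation}\label{transl}
\|v(\cdot-a)\psi\|_{L^2}\ls\|\psi\|_{H^1},\qquad\text{uniformly in }
a\in\R^d .
\end{equation}
We apply this to $\psi=\kappa(\cdot,y)$, $a=y$, and integrate the square
over $y$. This gives $\|\vs\kappa\|_2\ls\|M\kappa\|_2$. From \eqref{transl}
and the Cauchy-Schwarz inequality in $y$, we also get
\[
\|(\vs\kappa)\psi\|_{L^2}\ls\|\kappa\|_2\|\psi\|_{H^1}.
\]
For smooth, compactly supported $\kappa$ and $\psi$, we differentiate the
formula $(\vs\kappa)\psi(x)=\int v(a)\kappa(x,x-a)\psi(x-a)\,da$ and find
\[
\nabla\big((\vs\kappa)\psi\big)=(\vs\kappa)\nabla\psi
+\big(\vs(\nabla_x\kappa+\nabla_y\kappa)\big)\psi .
\]
By the two bounds just proved, each term on the right has $L^2$ norm
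$\ls\|\kappa\|_{\Hs1}\|\psi\|_{H^1}$. The second claim follows by density.

As $\Hg1\subset\Hs1$, only the term $v*n_\gamma$ in $b[\gamma]$ remains. By
\eqref{decomp}, we may take $n_\gamma=|\psi|^2$ with $\|\psi\|_{H^1}=1$. The
functions $v*|\psi|^2$ and $\nabla(v*|\psi|^2)=2v*\re(\bar\psi\nabla\psi)$
are then uniformly bounded, by \eqref{transl} and the Cauchy-Schwarz
inequality. Hence $\|v*|\psi|^2\|_{\fB}\ls1$.
\end{proof}

\section{Necessity of Condition (C)}\label{app:C}

Let $d\le3$, and suppose that the solution is $C^1$ in $X^1$ for all data
$\rho_0=(\phi,0,0)$ with $\phi\in H^3$. These data lie in $X^3$ and satisfy
$\Gamma_0\ge0$. By Remark~\ref{rem:dom}, $h\phi$ and $h_2(\phi\otimes\phi)$
lie in $H^1$. Therefore
\[
V\phi\in H^1(\R^d)\quad\text{and}\quad
\vs(\phi\otimes\phi)\in H^1(\R^{2d})\qquad\text{for all }\phi\in H^3 .
\]
In particular, $V,v\in H^1_{\rm loc}$. This already fails if $V$ is the
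indicator function of a ball, although that potential satisfies (A).

By polarization, the closed graph theorem and the uniform boundedness
principle, the maps $\phi\mapsto V\phi$ and
$(\phi,\psi)\mapsto\vs(\phi\otimes\psi+\psi\otimes\phi)$ are bounded from
$H^3$ and $H^3\times H^3$, respectively, to $H^1$. We take $\psi$ to be a
fixed cutoff function and $\phi$ its translates. It follows that the $H^1$
norms of $V$ and $v$ on unit cubes are uniformly bounded. On a unit cube,
$H^1\subset L^4$ and $H^2\subset L^\infty$, so multiplication is bounded
from $H^1\times H^{j+1}$ to $H^j$ for $j=0,1$. Summing the squared norms
over the cubes gives (C).

The last step also shows that $v$ satisfies its part of (C) whenever
$v,\nabla v\in L^p$ with $p\ge2$. For the pair potentials of \cite{BBCFS},
Condition (C) thus restricts only $V$, unless $d=1$ and $p<2$.

\end{document}
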